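\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Algebraic surfaces with $p_g=q=0$, $K^2=1$ and prescribed rational double points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we classify the singularities of the classical Godeaux surfaces, that is, the canonical surfaces with $p_g=q=0$, $K^2=1$ and torsion group $\mathbb Z_5$. We prove that a configuration of rational double points occurs if and only if its Dynkin diagram is a proper subdiagram of the extended diagram $\tilde E_8$. The surfaces are obtained by lifting a union of five planes from characteristic 2 to characteristic 0.

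Allowing other torsion groups, we realize every singularity type of del Pezzo surfaces of degree 1 except $D_6+2A_1$. In particular, twelve of the thirteen candidate types occur on Gorenstein $\mathbb Q$-homology projective planes with $K$ ample and $K^2=1$.
\end{abstract}

\section{Introduction}

By a Godeaux surface we mean the canonical model of a minimal surface of general type with $p_g=q=0$ and $K^2=1$. By work of Miyaoka \cite{Mi76} and Reid \cite{Re78}, its torsion group is cyclic of order at most 5. The order is 5 exactly for the surfaces of Godeaux's original construction, the free $\mathbb Z_5$-quotients of quintics in $\mathbb P^3$ with at most rational double points.

Which configurations of rational double points can such a surface have? Their total rank is at most 8. It equals 8 exactly when the surface has the Betti numbers of $\mathbb P^2$, so this case belongs to the problem of classifying $\mathbb Q$-homology projective planes (cf. Koll\'ar \cite{Ko08}). For Gorenstein planes that problem splits according to the sign of $K$.

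When $-K$ is ample there are 27 singularity types (cf. Furushima \cite{Fu86}). When $K$ is numerically trivial there are 31, by Hwang--Keum--Ohashi \cite{HKO15} and Sch\"utt \cite{Sc23}.

When $K$ is ample, the candidates are the same as when $-K$ is ample (cf. \cite{HKO15}), and the difficulty is existence. For $K^2=1$ there are thirteen candidates, and we are aware of earlier examples for two of them. The type $4A_2$ occurs on quotients of fake projective planes (Keum \cite{Ke08}, Cartwright--Steger \cite{CS10}), and Rito \cite{Ri25} found the type $2A_3+2A_1$ by computer. Each candidate imposes eight conditions on a moduli space of expected dimension eight, so one expects only isolated solutions.

\vspace{2ex}
In this paper we answer the question completely for torsion $\mathbb Z_5$.

\begin{theorem}\label{main}
A Dynkin diagram is the singularity type of a Godeaux surface with torsion group $\mathbb Z_5$ if and only if it is a proper subdiagram of $\tilde E_8$. In particular, the types of rank 8 which occur are
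\begin{equation}\label{nine}
\begin{gathered}
E_8,\quad D_8,\quad A_8,\quad E_7+A_1,\quad E_6+A_2,\\
D_5+A_3,\quad A_7+A_1,\quad 2A_4,\quad A_5+A_2+A_1 .
\end{gathered}
\end{equation}
\end{theorem}

In sections 2 and 3 we construct the surfaces (cf. Theorem \ref{existence}). We start from the invariant union of five planes, whose quotient appears in Franciosi--Pardini--Rollenske \cite{FPR18}. In characteristic 2 it has a smoothing direction which vanishes, on the double lines, only at one orbit of triple points. After lifting to characteristic 0, a 2-adic neighbourhood of such a point becomes an open part of a prescribed del Pezzo surface of degree 1. One computation then handles all types. The idea of producing a complex surface from a normal crossing surface in characteristic 2 goes back to Mumford \cite{Mu79}. We choose the del Pezzo surface by its period point, as in Looijenga \cite{Lo81}.

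In section 4 we show that no other type occurs (cf. Theorem \ref{converse}). Here we use Beauville's method of codes \cite{Be80} and its ternary version (cf. Barth--Rams \cite{BR05}).

In section 5 we drop the assumption on the torsion. We decide existence for every type except $D_6+2A_1$ and $7A_1$, which we leave open (cf. Theorem \ref{all}).

\vspace{2ex}
\noindent\textbf{Notation and conventions.}
All theorems are stated over $\mathbb C$. The singularity type of a surface with rational double points is the sum of the Dynkin diagrams of all its singular points. A proper subdiagram of $\tilde E_8$ is obtained by deleting at least one vertex, and may be empty.

We put $k:=\overline{\mathbb F}_2$ and $\Lambda:=W(k)[\sqrt{-1}]$. This is a complete discrete valuation ring containing the 60th roots of unity. We denote by $\pi$ a uniformizer and by $\Omega$ an algebraic closure of its fraction field.

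The variables $x,y,z$ (and $X,Y,Z$) have weights $15,10,6$. A monomial is mixed if it involves at least two variables. The monomials of weight 30 are $x^2,y^3,z^5$. Those of smaller weight are the elements of
$$\mathcal B:=\{1,\ x,\ y,\ y^2,\ z,\ z^2,\ z^3,\ z^4\},$$
which have weight at most 24, and the mixed monomials $xy$, $xz$, $yz$, $xz^2$, $y^2z$, $yz^2$, $yz^3$.

\section{Constructing the quintics}

Let $\mathbb P^3:=\{x_0+\dots+x_4=0\}\subset\mathbb P^4$, and let $\sigma$ be the cyclic permutation of the coordinates. The goal of this section is the following theorem.

\begin{theorem}\label{existence}
Let $R$ be a proper subdiagram of $\tilde E_8$. Then there is a quintic $Q\subset\mathbb P^3$ of singularity type $5R$ on which $\sigma$ acts freely. The quotient $Q/\langle\sigma\rangle$ is a Godeaux surface of type $R$ with torsion group $\mathbb Z_5$.
\end{theorem}

It is enough to construct $Q$ over $\Omega$, because every finitely generated subfield of $\Omega$ embeds in $\mathbb C$. We use Proposition \ref{model} and Lemma \ref{normal}, whose proofs do not depend on this section.

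For a monomial $m$ write $[m]$ for the sum of its five cyclic translates. Let $\zeta\in\Lambda$ be a primitive fifth root of unity and $\ell_j:=\sum_i\zeta^{ij}x_i$. Consider the invariant quintics
\begin{gather*}
G_0:=[x_0^2x_2^3],\quad G_1:=[x_0^3x_2^2],\quad G_2:=[x_0^2x_1x_3^2],\quad G_3:=[x_0x_1^2x_3^2],\\
G_{3+j}:=\ell_j^5\quad(1\le j\le4).
\end{gather*}
Let $\mathcal O:=\Lambda[[w,t_1,\dots,t_7]]$, a regular local ring of dimension 9 with maximal ideal $\mathfrak m$. Put $\gamma:=w^2+w^4$ and
$$G:=G_0+G_2+w^2G_1+\gamma(G_2+G_3)+\sum_{i=1}^7t_iG_i,\qquad F:=x_0x_1x_2x_3x_4+wG.$$

We study $F$ near the triple point $P:=(1:-1:0:0:0)$, in the chart
$$(x_0,\dots,x_4)=(1,\,-1-s,\,y,\,z,\,x),\qquad s:=x+y+z.$$
There $F=x_1(xyz+wg)$ with $g:=G/x_1\in\mathcal O[[x,y,z]]$. Let $\psi$ be the substitution
$$x\mapsto x+wy+\beta z+\delta z^2,\qquad \beta:=w+w^3,\quad \delta:=w+w^2+w^3,$$
which fixes $y$ and $z$. Since $\psi(x)\equiv x$ modulo $w$, we can write
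$$\psi(F)=e\,xyz+w\tilde g,\qquad e:=\psi(x_1).$$

\begin{lemma}\label{computation}
Let $J:=(\pi,w^4,t_1,\dots,t_7)\subset\mathcal O$.

(i) The coefficients of $x^2,y^3,z^5$ in $\tilde g$ are units.

(ii) The coefficients in $\tilde g$ of all monomials of weight $<30$ lie in $J$.

(iii) The coefficients of the monomials in $\mathcal B$, together with $\pi$, span $J/\mathfrak mJ$.
\end{lemma}

\begin{proof}
In our chart we have
\begin{align*}
G_0&=y^3+x_1^2z^3+x^3y^2+z^2+x_1^3x^2,\\
G_1&=y^2+x_1^3z^2+x^2y^3+z^3+x_1^2x^3,\\
G_2&=x_1z^2+x_1^2x^2y+y^2z+x_1^2xz^2+x^2y^2,\\
G_3&=x_1^2z^2+x_1x^2y^2+yz^2+x_1^2x^2z+xy^2 .
\end{align*}
From now on we compute modulo $\pi$, so that $x_1=1+s$. Modulo $\mathfrak m$, the restrictions of $\tilde g$ to the three axes are those of $G_0+G_2$, namely $x^2(1+x)^3$, $y^3$ and $z^5$. This gives (i).

Next set $t_1=\dots=t_7=0$. Then $G$ has no terms of degree $\le1$, and its parts of degree $2,3,4$ are
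\begin{align*}
g_2&=x^2+w^2(y^2+z^2),\\
g_3&=x^3+x^2z+y^3+y^2z+yz^2+w^2(x^3+xz^2+yz^2)\\
&\qquad+\gamma(z^3+x^2y+x^2z+xy^2+y^2z),\\
g_4&=(x^2+xz+w^2zs)^2 .
\end{align*}
Every monomial of weight $<30$ has degree $\le4$. So it suffices to apply $\psi$ to $(1+s)xyz+w(g_2+g_3+g_4)$. The monomials $1,x,y,z,xy,xz,yz,y^2$ get coefficient zero. Put $\kappa:=\beta^2+w^2(\beta^2+1)$. The other coefficients of $\psi(F)$ are
$$\begin{array}{c|l|c}
&\text{coefficient}&\text{modulo }w^6\\ \hline
z^2&w(\beta^2+w^2)&0\\
z^3&w\big(\beta^3+\beta^2+w^2(\beta^3+\beta)+\gamma(1+\beta^2)\big)&0\\
y^2z&w+w\big(1+w^2+w^2\beta+w^4\beta+\gamma(1+w^2+\beta)\big)&0\\
yz^2&\beta+w\big(1+w\beta^2+w^2(1+w+w\beta^2)+\gamma\beta^2\big)&w^5\\
xz^2&w\kappa&w^5\\
yz^3&\delta+\beta+\beta^2&0\\
z^4&w\big(\delta^2+\delta\kappa+(1+\beta^2)(\beta^2+w^4)\big)&w^5
\end{array}$$
Dividing by $w$, we get (ii).

The space $J/(\mathfrak mJ+\pi\mathcal O)$ has the basis $w^4,t_1,\dots,t_7$. By the table, for $m\in\mathcal B\setminus\{z^4\}$ the coefficient of $m$ in $\tilde g$ has the same class as its coefficient in $\sum t_iG_i$. For $m=z^4$ there is the additional term $w^4$. So (iii) follows once the $7\times7$ matrix of the coefficients of $1,x,y,z,y^2,z^2,z^3$ in $G_1,\dots,G_7$ is invertible over $k$.

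The forms $\ell_1,\dots,\ell_4$ are independent and do not vanish at $P$. Since $5\ne0$ in $k$, the 1-jets of their fifth powers at $P$ are independent. The forms $G_1,G_2,G_3$ have zero 1-jet, and their coefficients of $(y^2,z^2,z^3)$ are the independent vectors $(1,1,0)$, $(0,1,1)$, $(0,1,0)$. Hence the matrix is invertible.
\end{proof}

Apply Lemma \ref{normal} to $g^\psi=e^{-1}\tilde g$, taking for $g^-$ the part of $\tilde g$ of weight $<30$. Composing with $\psi$, we obtain an admissible substitution $\varphi$ (see the Appendix) such that
\begin{equation}\label{nf}
\varphi(F)=(\text{unit})\cdot\Big(xyz+v\big(x^2+y^3+z^5+\sum_{m\in\mathcal B}a_mm\big)\Big).
\end{equation}
Here $v=\varepsilon w$ with $\varepsilon\in\mathcal O^\times$, and the elements $a_m\in J$ together with $\pi$ span $J/\mathfrak mJ$. Let $c_m\in\Lambda$ be the constants which Proposition \ref{model} attaches to $R$.

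\begin{lemma}\label{lift}
There are a discrete valuation ring $\Lambda'\subset\Omega$, finite over $\Lambda$, and a local $\Lambda$-homomorphism $\mathcal O\to\Lambda'$ under which
\begin{equation}\label{eqs}
a_m=c_m\,v^{\,30-\wt m}\qquad\text{for all }m\in\mathcal B.
\end{equation}
\end{lemma}

\begin{proof}
Let $I$ be the ideal of these eight equations. The right hand sides are divisible by $w^6$, so they lie in $\mathfrak mJ$. By Nakayama's lemma $I+(\pi)=J$, and $\mathcal O/J=k[w]/(w^4)$. Thus the eight generators of $I$ and $\pi$ form a system of parameters of $\mathcal O$, hence a regular sequence. It follows that $\mathcal O/I$ is a free $\Lambda$-module of rank 4. Take for $\Lambda'$ the normalization of its quotient by a minimal prime.
\end{proof}

We now specialize along $\mathcal O\to\Lambda'$, keeping the notation. Let $Q$ be the surface $F=0$ over $\Omega$.

\begin{lemma}\label{nonzero}
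We have $w\ne0$ in $\Lambda'$.
\end{lemma}

\begin{proof}
Otherwise all $a_m$ vanish by (\ref{eqs}). Then (\ref{axes}) shows that $G$ vanishes to order exactly 5 at $P$ along the $z$-axis $\{x_2=x_4=0\}$. So $G=cx_3^5$ on this line, with $c\neq0$. The vectors $(0,-1,0,1,0)$ and $(1,0,0,-1,0)$ lie on the line and are cyclic translates of each other. Hence $c=-c$, which is impossible in characteristic 0.
\end{proof}

\begin{lemma}\label{sing}
The surface $Q$ has singularity type $5R$, and $\sigma$ acts freely on it.
\end{lemma}

\begin{proof}
We sort the points of $Q(\Omega)$ by their reductions, which lie on the five planes $x_i=0$.

The points of $\mathbb P^3(\Omega)$ reducing to $P$ form the open unit polydisc with coordinates $x,y,z$. The substitution $\varphi$ is an automorphism of $\Lambda'[[x,y,z]]$, so it induces an analytic automorphism of this polydisc. Put $(x,y,z)=(v^{15}X,v^{10}Y,v^6Z)$. By (\ref{eqs}), the polynomial in (\ref{nf}) becomes
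$$v^{31}\Big(XYZ+X^2+Y^3+Z^5+\sum_{m\in\mathcal B}c_m\,m(X,Y,Z)\Big),$$
and $v\ne0$ by Lemma \ref{nonzero}. By Proposition \ref{model} this surface has type $R$. The coordinates $X,Y,Z$ of its singular points are integral, so these points lie in our polydisc. Hence each of the five points in the orbit of $P$ contributes exactly $R$.

The ten double lines form two orbits, represented by $\{x_3=x_4=0\}$ and $\{x_2=x_4=0\}$. The reduction $G_0+G_2$ of $G$ restricts to $x_0^2x_2^3$ on the first and to $x_3^5$ on the second. So its zeros on the double lines are exactly the orbit of $P$. At any other point of a double line, $F=0$ can be written in formal coordinates over $\Lambda'$ as $\xi_1\xi_2+w=0$ or $\xi_1\xi_2\xi_3+w=0$. These equations have no singular point over $\Omega$, since $w\ne0$. Points with smooth reduction are smooth as well.

Finally, the fixed points of $\sigma$ are $(\zeta^{ij})_i$ for $1\le j\le4$. There $x_0\cdots x_4=1$, so $F$ takes a unit value.
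\end{proof}

Since $K_Q$ is ample with $K_Q^2=\chi(\mathcal O_Q)=5$, and $Q$ is simply connected, the quotient is a Godeaux surface with torsion $\mathbb Z_5$. Together with Lemma \ref{sing}, this proves Theorem \ref{existence}.

\begin{remark}
The resolution of a quintic with rational double points has $h^{1,1}=45$. So such a quintic has at most five points of type $A_8$, $D_8$ or $E_8$. By Theorem \ref{existence}, this bound is attained for each of the three types.
\end{remark}

\section{Some generalities on del Pezzo surfaces of degree 1}

Here we provide the local models used above. For the standard facts on weak del Pezzo surfaces, valid in all characteristics, see \cite{De80}.

\begin{pro}\label{model}
Let $R$ be a proper subdiagram of $\tilde E_8$. There are $c_m\in\Lambda$ such that the affine surface
$$XYZ+X^2+Y^3+Z^5+\sum_{m\in\mathcal B}c_m\,m(X,Y,Z)=0$$
over $\Omega$ has singularity type $R$, and the coordinates of its singular points are integral over $\Lambda$.
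\end{pro}

Let $C\subset\mathbb P^2_\Lambda$ be the nodal cubic with affine equation $\xi^2+\xi\eta+\eta^3=0$. Its smooth locus is $\mathbb G_m$, with the flex at infinity as origin. Given $u_1,\dots,u_8\in\Lambda^\times$, blow up the corresponding sections one after the other, each on the strict transform of $C$. We get a smooth projective surface $V$ over $\Lambda$ containing $C$ as an anticanonical divisor. On each geometric fibre $C$ is integral with $C^2=1$, so both fibres are weak del Pezzo surfaces of degree 1.

\begin{lemma}\label{period}
The $u_i$ can be chosen so that the $(-2)$-curves of $V_\Omega$ form the diagram $R$.
\end{lemma}

\begin{proof}
Restriction to $C$ gives a homomorphism $\varrho$ from $K^\perp\cong E_8$ to $\Lambda^\times$. In the usual basis of $K^\perp$ it takes the values $u_i/u_{i+1}$ and $(u_1u_2u_3)^{-1}$. Every unit of $\Lambda$ is a cube, so every homomorphism $E_8\to\Lambda^\times$ arises in this way.

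The lattice $E_8$ is generated by the nine roots $\alpha_i$ of $\tilde E_8$, subject to one relation $\sum n_i\alpha_i=0$ with $1\le n_i\le6$. Let $\mathbb ZR$ be the span of the vertices of $R$. Then the torsion of $E_8/\mathbb ZR$ is cyclic of order at most 6. The group $\Lambda^\times$ has infinite rank and contains the 60th roots of unity. So we can arrange $\ker\varrho=\mathbb ZR$.

It remains to check that a root $\alpha$ is an integral combination of $(-2)$-curves exactly when $\varrho(\alpha)=1$. One direction holds because the $(-2)$-curves are disjoint from $C$. Conversely, let $\varrho(\alpha)=1$ and suppose that $-\alpha$ is not effective. As $(K+\alpha)C<0$, we have $h^2(-\alpha)=0$, and Riemann--Roch gives $h^1(K+\alpha)=h^1(-\alpha)=0$. The sequence
$$0\to\mathcal O_{V_\Omega}(K+\alpha)\to\mathcal O_{V_\Omega}(\alpha)\to\mathcal O_C\to0$$
shows that $\alpha$ is effective. So one of $\pm\alpha$ is effective. Being orthogonal to $C$, it is a sum of $(-2)$-curves.
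\end{proof}

\begin{proof}[Proof of Proposition \ref{model}]
Choose $V$ as in Lemma \ref{period}. On both fibres $H^1(-nK)=0$ for $n\ge0$. So the anticanonical ring of $V$ commutes with base change, and its quotient by the section $T$ defining $C$ is the section ring of $\mathcal O_C(C)$. A translation of $C$ takes this line bundle of degree 1 to that of the origin. Hence the quotient is $\Lambda[X,Y,Z]/(XYZ+X^2+Y^3)$, with generators of degrees $3,2,1$. The anticanonical model of $V$ is therefore a sextic
$$XYZ+X^2+Y^3+T\,\Phi(X,Y,Z,T)=0\quad\text{in }\mathbb P_\Lambda(3,2,1,1).$$

Both fibres of this model are smooth along $C=\{T=0\}$. So a singular point of the generic fibre reduces to a point with $T\ne0$, and has integral coordinates in the chart $T=1$. Smoothness of the special fibre at the node $(0:0:1:0)$ of $C$ says that the coefficient $c$ of $Z^5$ in $\Phi$ is a unit. Replacing $(X,Y,Z)$ by $(c^3X,c^2Y,cZ)$, we may assume $c=1$.

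All other monomials of $\Phi(X,Y,Z,1)$ have weight $<30$. Suppose that a mixed term of weight $n$ occurs among them, say $\mu YZ$. The substitution $X\mapsto X-\mu$ cancels it against a term coming from $XYZ$, and otherwise changes only terms of weight $<n$. Multiples of $XZ$ and $XY$ are treated in the same way. After finitely many such substitutions, all defined over $\Lambda$, the equation has the required form.
\end{proof}

\section{The case of torsion $\mathbb Z_5$}

We now prove the converse of Theorem \ref{existence}.

\begin{theorem}\label{converse}
The singularity type of a Godeaux surface with torsion group $\mathbb Z_5$ is a proper subdiagram of $\tilde E_8$.
\end{theorem}

Let $S$ be the minimal resolution of any Godeaux surface. Modulo torsion, $H^2(S,\mathbb Z)$ is unimodular of signature $(1,8)$, and $K_S$ is characteristic of square 1. So $K_S^\perp$ is the negative definite lattice $E_8$, and the $(-2)$-curves span a root sublattice. By Dynkin's classification \cite{Dy57} (see also \cite{OS91}), the type of a root sublattice of $E_8$ is a proper subdiagram of $\tilde E_8$, or $4A_2$, or one of
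\begin{equation}\label{extra}
\begin{gathered}
6A_1,\quad A_3+4A_1,\quad 2A_3+2A_1,\quad D_4+3A_1,\quad 2D_4,\\
D_6+2A_1,\quad 7A_1,\quad 8A_1,\quad D_4+4A_1 .
\end{gathered}
\end{equation}
Each diagram in (\ref{extra}) has six pairwise nonadjacent vertices.

For the rest of this section the torsion is $\mathbb Z_5$. Let $Q$ be the covering quintic and $\tilde Q$ its minimal resolution, an \'etale $\mathbb Z_5$-cover of $S$. It is simply connected with $b_2=53$ and $\chi=5$, and $H^0(2K_{\tilde Q})$ is the space of quadratic forms on $\mathbb P^3$.

The first part of the next lemma is due to Beauville \cite{Be80} for nodal quintics, and for the second compare \cite{BR05}. We give proofs in the generality needed here.

\begin{lemma}\label{weights}
(i) Let $N$ be a sum of $n>0$ disjoint $(-2)$-curves on $\tilde Q$. If $N$ is divisible by 2 in $\mathrm{Pic}(\tilde Q)$, then $n\ge16$.

(ii) Suppose that $Q$ has only $A_2$-points. Let $C_i,C_i'$ be the exceptional curves over $n>0$ of them. If $\sum(C_i+2C_i')$ is divisible by 3, then $3\mid n$ and $n\ge12$.
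\end{lemma}

\begin{proof}
(i) Write $N\sim2L$. Then $h^0(L)=0$ and $\chi(K-L)=5-n/4$. If $n<16$, there are independent sections $s_1,s_2$ of $K-L$. Let $\nu$ be an equation of $N$, and consider the quadratic forms $q_{ij}:=\nu s_is_j$. The relation $q_{11}q_{22}=q_{12}^2$ has degree 4 and holds on $Q$, so it holds identically. Since $q_{11}$ is not proportional to $q_{12}$, it is not squarefree. So $q_{11}=a^2$ for a linear form $a$. Then $N+2\dv(s_1)=2\dv(a)$, although $N$ is reduced. This is a contradiction.

(ii) Write $\sum(C_i+2C_i')\sim3L$, and put $N:=\sum(C_i+C_i')$ and $L':=N-L$. Then $h^0(L)=h^0(L')=0$ and $\chi(K-L)=\chi(K-L')=5-n/3$. In particular $3\mid n$.

If $n<12$, choose independent sections $s_1,s_2$ of $K-L$ and $s'_1,s'_2$ of $K-L'$. As before, the matrix of quadratic forms $q_{ij}:=\nu s_is'_j$ has determinant zero. By unique factorization $q_{ij}=a_ib_j$. The ratios $s_1/s_2$ and $s'_1/s'_2$ are nonconstant, so $a_1,a_2$ and $b_1,b_2$ are two pairs of independent linear forms. Consider on $Q$ the Weil divisor
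$$D:=\dv(s_i)-\dv(a_i)=\dv(b_j)-\dv(s'_j),$$
which does not depend on $i,j$. It represents the image of $-L$, so it is nonzero and numerically trivial. Its negative part is at most the reduced line $\ell=\{a_1=a_2=0\}$, and its positive part is at most $\ell'=\{b_1=b_2=0\}$. Hence $D=\ell'-\ell$ and $\ell^2=\ell\ell'\ge0$.

On the other hand $\ell^2=-3+2r/3$, where $r$ is the number of singular points of $Q$ on $\ell$. The partial derivatives of the equation of $Q$ are quartics which do not all vanish on $\ell$. So $r\le4$ and $\ell^2<0$, a contradiction.
\end{proof}

\begin{lemma}\label{six}
The surface $S$ does not contain six disjoint $(-2)$-curves.
\end{lemma}

\begin{proof}
Otherwise $\tilde Q$ contains 30 such curves. Their classes span a totally isotropic subspace of $H^2(\tilde Q,\mathbb F_2)$, of dimension at most 26. So their relations form a code $\mathcal C\subset\mathbb F_2^{30}$ of dimension $d\ge4$. The Picard group is primitive in $H^2(\tilde Q,\mathbb Z)$, so by Lemma \ref{weights}(i) every nonzero word has weight at least 16. The sum of all weights is at most $30\cdot2^{d-1}$. This forces $d=4$ and all nonzero weights equal to 16.

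In $H^2(S,\mathbb F_2)$, which has dimension 9, the six curves span a subspace of dimension at most 4. A relation between them pulls back to a nonzero word of $\mathcal C$ whose weight is divisible by 5. This is a contradiction.
\end{proof}

\begin{lemma}\label{cusps}
The singularity type is not $4A_2$.
\end{lemma}

\begin{proof}
Otherwise $Q$ has type $20A_2$. Label the exceptional curves $C_i,C'_i$ compatibly with $\mathbb Z_5$. Let $\mathcal C\subset\mathbb F_3^{20}$ be the code of relations between the classes $C_i-C_i'$ in $H^2(\tilde Q,\mathbb F_3)$, and let $d:=\dim\mathcal C$. By Lemma \ref{weights}(ii), its nonzero weights are multiples of 3 and at least 12.

Every relation between the 40 curves lies in the radical of their intersection form modulo 3, which is spanned by the $C_i-C_i'$. So the 40 curves span a subspace of dimension $40-d$. It is orthogonal to the span of the $C_i-C_i'$, of dimension $20-d$. Hence $60-2d\le53$, that is, $d\ge4$.

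The same count on $S$ gives a code of length 4 whose dimension $d'$ satisfies $12-2d'\le9$. So the invariant part of $\mathcal C$ has dimension at least 2. A nonzero invariant word has weight 15, so it is nonzero on exactly three of the four orbits. Hence the invariant part has dimension exactly 2. The nontrivial irreducible representation of $\mathbb Z_5$ over $\mathbb F_3$ has dimension 4. Thus $d\equiv2\pmod4$, and $d\ge6$.

By the Griesmer bound, a ternary linear code of dimension $d$ and minimal weight at least 12 has length at least $\sum_{i<d}\lceil12/3^i\rceil$. This gives $20\ge12+4+2+1+1+1=21$, a contradiction.
\end{proof}

Lemmas \ref{six} and \ref{cusps} prove Theorem \ref{converse}. With Theorem \ref{existence}, this completes the proof of Theorem \ref{main}.

\section{The case of arbitrary torsion}

The singularity types of complex del Pezzo surfaces of degree 1 are the types of root sublattices of $E_8$ other than $7A_1$, $8A_1$ and $D_4+4A_1$ (Du Val; see \cite[\S8.8]{Do12}).

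\begin{theorem}\label{all}
Let $R$ be a Dynkin diagram different from $D_6+2A_1$ and $7A_1$. Then $R$ is the singularity type of a Godeaux surface if and only if it is the singularity type of a del Pezzo surface of degree 1.
\end{theorem}

We find five of the missing types among the bidouble planes in Reid's family with torsion $\mathbb Z_4$ (cf. \cite{Re78}). Let $(s:t:z)$ be coordinates on $\mathbb P^2$. For a binary quadratic form $\alpha(s,t)$ put $\alpha'(s,t):=-\alpha(s,-t)$. Take two such forms $\alpha,\beta$ with $\alpha\beta$ prime to $\alpha'\beta'$, and set
\begin{gather*}
B:=(z^2-\alpha)(z^2-\beta),\qquad B':=(z^2-\alpha')(z^2-\beta'),\\
W:=\{u^2=B,\ v^2=B'\}\subset\mathbb P(1,1,1,2,2).
\end{gather*}
The automorphism $\tau(s,t,z,u,v):=(s,-t,iz,v,-u)$ of $W$ has order 4. A fixed point of $\tau^2$ on $W$ would satisfy $z=u=v=0$ or $s=t=u=v=0$. Neither is possible, so the action is free. We have $\omega_W=\mathcal O_W(1)$, $K_W^2=\chi(\mathcal O_W)=4$ and $q(W)=0$. So $W/\langle\tau\rangle$ is a Godeaux surface whenever $W$ has only rational double points.

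Its singular points come from the quartics $B$ and $B'$. Each singular point of $B$ outside $B'$ gives one point of the same type. Each $\tau$-orbit of nontransversal common points gives one further point. We only meet the following cases, in which $B'$ is smooth at the chosen point of the orbit:
$$\begin{array}{l|l|c}
B\text{ is smooth and simply tangent to }B'&u^2=v^2-\eta^2&A_1\\
B\text{ has a node, no branch tangent to }B'&u^2=(v^2-\eta)(v^2+\eta)&A_3\\
B\text{ has a node, one branch simply tangent}&u^2=(v^2-\eta)(v^2-\eta^2)&D_4
\end{array}$$
At common points $z\ne0$. So the contact orders of the four conics there are the multiplicities of the roots of the differences of $\alpha,\beta,\alpha',\beta'$. From now on we write $s=1$ and take $\alpha=(t-1)^2$, so that $\alpha-\alpha'=2(t^2+1)$.

\begin{lemma}\label{lines}
The types $6A_1$, $A_3+4A_1$ and $2A_3+2A_1$ occur.
\end{lemma}

\begin{proof}
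Take $\beta=\lambda^2(t-r)^2$ with $\lambda\ne0$ and $r\ne0,\pm1$. Then $B$ consists of four lines with six nodes. Two nodes lie on $z=0$, hence outside $B'$. The others lie in pairs over the solutions $t_\pm$ of $\lambda(t-r)=\pm(t-1)$. We have $\beta-\beta'=2\lambda^2(t^2+r^2)$. So a pair contributes $A_3$ if its coordinate $t_\pm$ belongs to $\{\pm i,\pm ir\}$, and $2A_1$ otherwise.

General $\lambda,r$ give $6A_1$. For $\lambda=(i-1)/(i-r)$ we have
$$t_+=i,\qquad t_-=\frac{(i-2)r+i}{2i-1-r}.$$
General $r$ then gives $A_3+4A_1$. If $r^2-4ir-1=0$, then $t_-=-ir$ and we get $2A_3+2A_1$.
\end{proof}

\begin{lemma}\label{conic}
The types $2D_4$ and $D_4+3A_1$ occur.
\end{lemma}

\begin{proof}
Take $\beta=\alpha'+4(t-c)^2/(1-c)^2$. Then $\beta(1)=0$, and $\beta-\alpha'$ and $\alpha-\beta'$ have double roots at $c$ and $-c$ respectively.

First let $c=i$. The roots of $\beta$ are $1$ and $(-3+4i)/5$, so $\alpha\beta$ is prime to $\alpha'\beta'$. Moreover
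$$\alpha-\beta=2(1-i)(t-1)(t-i),\qquad \beta-\beta'=2\big((2i-1)t^2-1-2i\big).$$
Thus $B$ has an ordinary triple point at $(t,z)=(1,0)$, which gives one $D_4$. Its other singular points are two nodes over $t=i$. There $B'$ is smooth and simply tangent to one branch, which gives a second $D_4$. The common points with $t\neq\pm i$ are transversal. So the type is $2D_4$.

Now let $c$ be general. The triple point and the two nodes persist. The nodes could lie on $z^2=\alpha'$ only if $c^2=-1$. They could lie on $z^2=\beta'$ only if they lay over $t=-c$, which is false for $c=i$ and hence for general $c$. So they contribute $2A_1$. The tangencies over $t=\pm c$ form one orbit and contribute $A_1$. The type is $D_4+3A_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
We saw in section 4 that only root sublattices of $E_8$ can occur. Miyaoka's inequality \cite{Mi84} reads
$$\sum_p\Big(r_p+1-\frac1{|\Gamma_p|}\Big)\le c_2(S)-\frac{K_S^2}3=\frac{32}3,$$
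where $r_p$ is the rank and $\Gamma_p$ the local fundamental group of the singular point $p$. The left hand side is 12 for $8A_1$ and $87/8$ for $D_4+4A_1$. So these two types do not occur.

There are fake projective planes with automorphism group $\mathbb Z_3^2$ by \cite{CS10}, and their quotients are Godeaux surfaces of type $4A_2$ by \cite{Ke08}. All other required types are given by Theorem \ref{existence} and Lemmas \ref{lines} and \ref{conic}.
\end{proof}

\begin{cor}
A Gorenstein $\mathbb Q$-homology projective plane with quotient singularities, $K$ ample and $K^2=1$ has one of the nine types (\ref{nine}), or one of the types $2D_4$, $2A_3+2A_1$, $4A_2$, $D_6+2A_1$. All of these occur, with the possible exception of the last.
\end{cor}

\section{Appendix}

Here we prove the normal form used in section 2. Let $(\mathcal O,\mathfrak m)$ be a complete Noetherian local domain with residue field $k$, and let $0\ne w\in\mathfrak m$. Let $\mathcal S:=\mathcal O[[x,y,z]]$, with maximal ideal $\mathfrak n$. We also write $\xi_1,\xi_2,\xi_3$ for $x,y,z$, and $(i,j,l)$ runs through the cyclic permutations of $(1,2,3)$.

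An \emph{admissible substitution} is given by
$$\varphi(\xi_i)=u_i\xi_i+wv_i,\qquad u_i\in\mathcal S^\times,\quad v_i\in\mathcal S.$$
It is an $\mathcal O$-automorphism of $\mathcal S$, and composites of admissible substitutions are admissible. Put $U:=u_1u_2u_3$, and define $g^\varphi$ by $\varphi(xyz+wg)=U(xyz+wg^\varphi)$. Explicitly,
\begin{equation}\label{action}
Ug^\varphi=\varphi(g)+\sum v_iu_ju_l\xi_j\xi_l+w\sum v_iv_ju_l\xi_l+w^2v_1v_2v_3 .
\end{equation}
In particular
\begin{equation}\label{axes}
Ug^\varphi\equiv g(u_1x,u_2y,u_3z)\quad\text{modulo }(w,xy,yz,zx).
\end{equation}
Let $\mathfrak a$ be the ideal generated by the monomials of weight $\ge30$. Let $\mathfrak b:=(xy,yz,zx,x^2,y^3,z^5)$, so that $\mathcal B$ is an $\mathcal O$-basis of $\mathcal S/\mathfrak b$.

\begin{lemma}\label{normal}
Let $J\subset\mathfrak m$ be an ideal and let $g=e^{-1}(g^++g^-)$, with $e\in\mathcal S^\times$, $g^+\in\mathfrak a$ and $g^-\in J\mathcal S$. Assume that the coefficients of $x^2,y^3,z^5$ in $g^+$ are units. Then there is an admissible substitution $\varphi$ with
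$$g^\varphi=\varepsilon\Big(x^2+y^3+z^5+\sum_{m\in\mathcal B}a_mm\Big),\qquad\varepsilon\in\mathcal O^\times,\quad a_m\in J.$$
Moreover, the $a_m$ span the same subspace of $J/\mathfrak mJ$ as the coefficients in $g^-$ of the monomials of $\mathcal B$.
\end{lemma}

\begin{proof}
Let $g_0=\varepsilon_1x^2+\varepsilon_2y^3+\varepsilon_3z^5$ be the part of weight 30 of $e^{-1}g^+$. The $\varepsilon_i$ are units. Put $\theta_i:=\xi_i\,\partial g_0/\partial\xi_i-g_0$. With respect to the three terms of $g_0$, the $\theta_i$ have the matrix
$$\begin{pmatrix}1&-1&-1\\-1&2&-1\\-1&-1&4\end{pmatrix},$$
of determinant $-1$. So every $h\in\mathfrak b$ can be written as
$$h=\sum\mu_i\theta_i+\sum\nu_i\xi_j\xi_l .$$
If all $\mu_i\in\mathfrak n$, let $\varphi_h$ be the substitution with $u_i=1-\mu_i$ and $v_i=-\nu_i$. By (\ref{action}), $g_0^{\varphi_h}$ equals $g_0-h$, up to terms of order at least 2 in the $\mu_i,\nu_i$ and the terms $w\nu_i\,\partial g_0/\partial\xi_i$.

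\emph{Step 1.} We transform $e^{-1}g^+$ into $g_0$. Suppose that we have reached $g_0+h$ with $h\in\mathfrak n^n\mathfrak a$. Let $\mathfrak a_i$ be generated by the monomials of weight $\ge\wt\xi_i$. The mixed monomials in $\mathfrak a$ have weight $\ge31=\wt(xyz)$. So we can choose $\mu_i\in\mathfrak n^n$ and $\nu_i\in\mathfrak n^n\mathfrak a_i$. At the start, where $n=0$, the series $h$ has no term of weight 30, so we can still choose $\mu_i\in\mathfrak n$.

The error terms described above then lie in $\mathfrak n^{n+1}\mathfrak a$. So does $U^{-1}\varphi_h(h)-h$, because $\varphi_h(\xi_i)-\xi_i\in\mathfrak n\mathfrak a_i$. Hence $(g_0+h)^{\varphi_h}\equiv g_0$ modulo $\mathfrak n^{n+1}\mathfrak a$. The composites converge to an admissible $\varphi$ with $(e^{-1}g^+)^\varphi=g_0$. By (\ref{action}),
$$g^\varphi=g_0+h_0,\qquad h_0:=U^{-1}\varphi(e^{-1}g^-)\in J\mathcal S.$$

Modulo $\mathfrak m$, the substitution $\varphi$ multiplies each variable by a unit, so it preserves $\mathfrak b$. Thus the classes of $h_0$ and $g^-$ in $(J/\mathfrak mJ)\otimes_kk[[x,y,z]]/\mathfrak b$ differ by a linear automorphism of the second factor. Their coefficients therefore span the same subspace of $J/\mathfrak mJ$.

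\emph{Step 2.} Suppose that we have reached $g_0+\sum a_mm+h$ with $a_m\in J$ and $h\in\mathfrak m^nJ\mathcal S$. We begin with $n=0$, $a_m=0$ and $h=h_0$. Move the terms of $h$ belonging to $\mathcal B$ into the sum. Then $h\in\mathfrak m^nJ\mathfrak b$, and we can choose $\mu_i,\nu_i\in\mathfrak m^nJ\mathcal S$. Since $w\in\mathfrak m$ and $J\subset\mathfrak m$, applying $\varphi_h$ replaces $h$ by an element of $\mathfrak m^{n+1}J\mathcal S$. In the limit we get $g_0+\sum a_mm$, where $a_m$ is congruent modulo $\mathfrak mJ$ to the coefficient of $m$ in $h_0$.

Finally, by Hensel's lemma $\varepsilon_1/\varepsilon_2$ is a cube and $\varepsilon_1/\varepsilon_3$ is a fifth power in $\mathcal O$. Rescaling $y$ and $z$ makes the three coefficients of $g_0$ equal, and changes the $a_m$ only by units.
\end{proof}

\end{document}
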